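\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\title[Short Proofs for the Gap of the $p$-Laplacian]
{Short Proofs of the Fundamental Gap Theorems for the Dirichlet $p$-Laplacian on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Hauer found the sharp fundamental gap of the one-dimensional Dirichlet $p$-Laplacian with a convex potential. For zero potential in dimension $N\ge2$, they showed that the optimal diameter-normalized gap on convex domains is $0$ for $p<2$, is $3\pi^2$ for $p=2$, and is positive and attained for $p>2$. They also showed that, as $p\downarrow2$, the ground-state measures of the minimizers converge to $2\cos^2(\pi t)\,dt$ on a unit segment. We give short proofs of these results at full strength. The one-dimensional bound follows from an inequality between first eigenvalues. The collapse is handled by one Hardy inequality, a linear change of variables and Rellich's theorem. The dimension of the limit is determined by an elementary property of diameters.
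\end{abstract}

\maketitle

\section{Introduction and Main Results}

On a bounded convex domain $\Omega\subset\R^N$ of diameter $D$, the two lowest Dirichlet eigenvalues of $-\Delta+V$, with $V$ convex, satisfy
\begin{equation}\label{eq:AC}
\lambda_2-\lambda_1\ge\frac{3\pi^2}{D^2}.
\end{equation}
The problem goes back to van den Berg \cite{vdB}. Singer, Wong, Yau and Yau \cite{SWYY} obtained \eqref{eq:AC} up to a constant factor, Lavine \cite{La} proved it for $N=1$, and Andrews and Clutterbuck \cite{AC} proved it in general. Amato, Bucur and Fragal\`a \cite{ABF} showed that it is strict when $N\ge2$ and $V=0$.

For $1<p<\infty$, let $\lambda_{n,p}(\Omega,V)$ be the infimum of
\[
\sup_{\varphi\in\mathcal S}\mathcal E_V(\varphi),\qquad
\mathcal E_V(\varphi):=\int_\Omega\bigl(|\nabla\varphi|^p+V|\varphi|^p\bigr)\,dx,
\]
over compact symmetric sets $\mathcal S\subset\{\varphi\in W_0^{1,p}(\Omega):\|\varphi\|_p=1\}$ of Krasnosel'ski\u{\i} genus at least $n$. A symmetric set has genus at least two exactly when every odd continuous real function on it has a zero. Put $\Gamma_p:=\lambda_{2,p}-\lambda_{1,p}$, and omit $V$ when $V=0$.

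Yessirkegenov and Zhangirbayev \cite{YZ1} bounded $\Gamma_p$ from below in terms of the eigenfunctions, and later in terms of the inradius and diameter \cite{YZ2}. The sharp problem was studied by Chen and Hauer \cite{CH}. Their main result has three parts, stated below as Theorems \ref{thm:1d}--\ref{thm:limit}; these are \cite[Theorems 1.1 and 1.3--1.5]{CH}, and we know of no other proof of them. We prove all three without using any result of \cite{CH}. Their auxiliary theorems on potentials in higher dimensions are not needed and are not reproved.

\subsection{The one-dimensional gap}

Let $\pi_p:=2\pi/(p\sin(\pi/p))$ and $\kappa_p:=(p-1)\pi_p^p$. The eigenvalues of an interval of length $D$ with zero potential are $\kappa_p(n/D)^p$.

\begin{theorem}\label{thm:1d}
Let $1<p<\infty$, let $I$ be an interval of length $D$, and let $V\in C(\overline I)$ be convex. Then
\[
\Gamma_p(I,V)\ge(2^p-1)\kappa_pD^{-p},
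\]
with equality if and only if $V$ is constant.
\end{theorem}

The proof in \cite{CH} treats affine potentials and refers for the rest to the Dirichlet analogue of a comparison theorem in \cite{ACH}. We keep the affine computation of \cite{CH} and the comparison with a secant line from \cite{La,ACH}. However, we cut the interval at a point that stays fixed while the potential varies. Only first eigenvalues then occur, and no nodal or perturbation theory for the second eigenfunction is required.

\subsection{The optimal diameter-normalized gap}

Let $\mathcal C_N$ be the class of bounded convex domains in $\R^N$, and set
\[
\mathcal G_{p,N}:=\inf_{\Omega\in\mathcal C_N}\diam(\Omega)^p\,\Gamma_p(\Omega).
\]

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(i)] $\mathcal G_{p,1}=(2^p-1)\kappa_p$ and $\mathcal G_{2,N}=3\pi^2$, while $\mathcal G_{p,N}=0$ for $1<p<2$ and $N\ge2$.
\item[(ii)] For $p>2$ the infimum $\mathcal G_{p,N}$ is attained, and $c_pN^{p-2}\le\mathcal G_{p,N}\le C_pN^{p-2}$ with $c_p,C_p>0$ depending only on $p$.
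\item[(iii)] For every $N$, $\mathcal G_{p,N}^{1/p}\to4$ as $p\to\infty$.
\end{enumerate}
\end{theorem}

The \emph{ground-state measure} of $\Omega$ is $u^p\,dx$, where $u>0$ is the first eigenfunction with $\|u\|_p=1$.

\begin{theorem}\label{thm:limit}
For every $N$, $\mathcal G_{p,N}\to3\pi^2$ as $p\downarrow2$.

Let $N\ge2$ and $p_j\downarrow2$. Let $\Omega_j$ be a minimizer for $\mathcal G_{p_j,N}$ of diameter $1$, with ground-state measure $\mu_j$. Then $\lambda_{1,p_j}(\Omega_j)\to\infty$ and the inradius of $\Omega_j$ tends to $0$. After translations and along a subsequence, $\overline{\Omega_j}\to K$ in the Hausdorff distance and $\mu_j\rightharpoonup\mu$, where:
\begin{enumerate}
\item[(i)] $K$ is convex, has diameter $1$ and empty interior, and contains $\supp\mu$. If $N=2$, then $K=\supp\mu$.
\item[(ii)] $\mu$ is the image of $2\cos^2(\pi t)\,dt$, $|t|<\frac12$, under a map $t\mapsto a+te$ with $|e|=1$. Its Poincar\'e constant is $1/(3\pi^2)$.
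\end{enumerate}
\end{theorem}

\subsection{A degenerate weighted Poincar\'e inequality and gap estimates}

Let $p>2$, and let $\Omega\in\mathcal C_N$ have diameter $D$, first eigenvalue $\lambda$ and ground-state measure $d\mu=u^p\,dx$. Put
\[
k:=\lambda^{1/p},\qquad Z:=\frac{|\nabla\log u|}{k},\qquad
Q(f):=\int Z^{p-2}|\nabla f|^2\,d\mu ,
\]
so that $\int Z^p\,d\mu=1$. Let $\mathfrak q(\Omega)$ be the infimum of $Q(f)$ over Lipschitz $f$ with $\int f\,d\mu=0$ and $\int f^2\,d\mu=1$. For $\varphi\in W_0^{1,p}(\Omega)$, put
\[
\mathcal D(\varphi):=k^{2-p}\int_\Omega\bigl(|\nabla\varphi|^p-\lambda|\varphi|^p\bigr)\,dx .
\]

\begin{proposition}\label{prop:tools}
Let $z\in C^1(\Omega)$ and $h\ge0$ be Lipschitz, and let $f:=|z|^{p/2}\sgn z$. Then
\begin{gather}
\frac2p\,Q(f)\le\mathcal D(uz)\le\frac{p(p-1)}2\int\Bigl(|z|Z+\frac{|\nabla z|}{k}\Bigr)^{p-2}|\nabla z|^2\,d\mu,\label{eq:rem}\\
\int Z^{-s}h\,d\mu\le\frac{(2+s)(p-1)}{p-1-s}\int\Bigl(h+\frac{|\nabla h|}{k}\Bigr)d\mu\qquad(0<s<p-1),\label{eq:hardy}\\
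\int h\,d\mu\le\frac{D}{\log(1/t)}\int|\nabla h|\,d\mu\qquad\text{if }\mu\{h>0\}\le t<1.\label{eq:tail}
\end{gather}
Moreover,
\begin{equation}\label{eq:gap}
\Gamma_p(\Omega)\ge\frac2p\,k^{p-2}\,\mathfrak q(\Omega)\ge\frac{k^{p-2}}{6p^2(p-1)D^2}.
\end{equation}
\end{proposition}

Up to its constant, \eqref{eq:gap} is the enhanced gap estimate of \cite{CH}. The single inequality \eqref{eq:hardy} replaces the two inverse-weight estimates used there.

\subsection{Structure of the proof of Theorem \ref{thm:limit}}

Besides textbook analysis and convexity, the proof rests on the following published results.

\begin{enumerate}
\item[(A)] The first eigenvalue is simple. Its positive eigenfunction lies in $C^1(\Omega)\cap C(\overline\Omega)$. For $V=0$ it is smooth off its critical set and log-concave \cite{Sa}, \cite[Theorem 2]{CF}.

\item[(B)] $\Omega\mapsto\lambda_{1,p}(\Omega)^{-1/p}$ is concave under Minkowski combinations in $\mathcal C_N$ \cite{CCS}, \cite[Theorem 1]{CF}. Hence $\lambda_{1,p}$ is convex.

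\item[(C)] Let $U\in\mathcal C_d$ have diameter at most $1$, let $V$ be convex and Lipschitz on $U$, and let $e^{-v}$ be the Dirichlet ground state of $-\Delta+V$. Then, by \cite[Theorem 1.5]{AC},
\begin{equation}\label{eq:mod}
\bigl(\nabla v(y)-\nabla v(x)\bigr)\cdot\frac{y-x}{|y-x|}\ge\eta(|y-x|),\qquad \eta(s):=2\pi\tan\frac{\pi s}2 .
\end{equation}

\item[(D)] Let $A\in\mathcal C_d$, $d\ge2$, and let $f\in L^1(A)$ have integral zero. There are a $1$-Lipschitz function $\phi$ and disjoint open segments in $A$, called needles, along which $\phi$ grows at unit speed, such that $f=0$ a.e.\ off their union. Lebesgue measure on the union disintegrates into measures $h(t)\,dt$ on the needles. On almost every needle, $h$ is smooth, positive and log-concave, and $\int fh\,dt=0$ \cite[Theorems 1.4 and 1.5]{Kl}.
\end{enumerate}

\noindent\textbf{Step 1: compactness.} We stretch the collapsing directions, so that the limit measure has full dimension, and apply Rellich's theorem. This replaces the convergence theory of metric measure spaces, the weighted second-order regularity theorem and the resolvent regularization used in \cite{CH}. It also treats collapsing and noncollapsing sequences together.

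\smallskip
\noindent\textbf{Step 2: the limiting potential.} By (B), the limit measure comes from a convex potential, so it satisfies \eqref{eq:mod}. This idea is due to Chen and Hauer, and we follow \cite[Section 4.3]{CH} with shorter estimates.

\smallskip
\noindent\textbf{Step 3: the equality case.} As in \cite{CH}, we apply (D) and find that the relevant needles are diameters. We then observe that they must share an endpoint, which is incompatible with \eqref{eq:mod} in dimension at least two. No Jacobi fields or ray clusters are needed, and neither are the quantitative theorems of \cite{ABF}.

\smallskip
Section 2 treats intervals and cylinders, Section 3 proves Theorem \ref{thm:opt}, and Section 4 proves Theorem \ref{thm:limit}. Section 5 proves Proposition \ref{prop:tools} and does not depend on the others.

\section{One-dimensional Gaps and Collapsing Convex Domains}

\subsection{The sharp one-dimensional gap}

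By scaling, take $I=(0,1)$, and write $\lambda(J,V):=\lambda_{1,p}(J,V)$. Fix $r\in(0,1)$. Let $J_1=(0,r)$ and $J_2=(r,1)$, with lengths $r_1$ and $r_2$, and set
\[
\Psi(V):=r_1\lambda(J_1,V)+r_2\lambda(J_2,V)-\lambda(I,V).
\]

\begin{lemma}\label{lem:cut}
For convex $V\in C(\overline I)$ we have $\Psi(V)\ge\Psi(0)=\kappa_p(r_1^{1-p}+r_2^{1-p}-1)$. The inequality is strict if $V$ is not affine.
\end{lemma}

\begin{proof}
Constants do not affect $\Psi$. The function $\Phi(a):=\kappa_p-\lambda((-\frac12,\frac12),ax)$ is convex and even, vanishes at $0$, and tends to $\infty$ with $|a|$. An interval $J$ with midpoint $m$ has
\[
\lambda(J,ax)=am+|J|^{-p}\bigl(\kappa_p-\Phi(a|J|^{p+1})\bigr).
\]
The midpoint terms cancel in $\Psi$, and $\Phi(\theta a)\le\theta\Phi(a)$ for $0\le\theta\le1$. Hence
\[
\Psi(ax)-\Psi(0)=\Phi(a)-\sum_ir_i^{1-p}\Phi(ar_i^{p+1})\ge(1-r_1^2-r_2^2)\Phi(a)\ge0.
\]

Now let $V$ be convex and not affine. Since $|\Psi(tV+ax)-\Psi(ax)|\le2\|V\|_\infty$ for $0\le t\le1$, the continuous function $(t,a)\mapsto\Psi(tV+ax)$ attains its minimum on $[0,1]\times\R$. It suffices to show that $t=0$ at every minimum point.

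Suppose that $t>0$, and put $W:=tV+ax$. Let $u,u_1,u_2$ be the normalized positive first eigenfunctions for $W$ on $I,J_1,J_2$, extended by zero, and let $w:=r_1^{1/p}u_1+r_2^{1/p}u_2$. Because first eigenvalues are simple minima, the derivative of $\Psi$ at $W$ in a direction $\chi$ is $\int\chi(w^p-u^p)$. Normalization and minimality give
\begin{equation}\label{eq:var}
\int(w^p-u^p)=\int x(w^p-u^p)=0,\qquad\int V(w^p-u^p)\le0 .
\end{equation}

We claim that $\{u>w\}$ is an interval. It contains $r$, so any other component lies in some $J_i$. Exchange the values of $u$ and $w|_{J_i}$ on that component. The new functions lie in $W_0^{1,p}(I)$ and $W_0^{1,p}(J_i)$, and the sum of their energies $\mathcal E_W$ is unchanged. A mass $\delta=\int(u^p-w^p)>0$, taken over the component, has moved from the first function to the second. The Rayleigh principle gives $\delta\lambda(J_i,W)\le\delta\lambda(I,W)$, which contradicts strict domain monotonicity.

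Let $\ell$ be the affine function that agrees with $V$ at the endpoints of this interval. By convexity $(V-\ell)(w^p-u^p)\ge0$, so \eqref{eq:var} forces $V=\ell$ on $\{u\ne w\}$. This set is dense, since $u$ and $w$ solve equations with different eigenvalues. Thus $V$ is affine, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1d}}]
The numbers $\lambda(J_i,V)$ are continuous in $r$ and tend to $\infty$ as $r_i\to0$. Choose $r$ so that they are equal. Every symmetric set of genus at least two contains a function vanishing at $r$, so $\lambda_{2,p}(I,V)$ is at least their common value. Therefore
\[
\Gamma_p(I,V)\ge\Psi(V)\ge\kappa_p\bigl(r^{1-p}+(1-r)^{1-p}-1\bigr)\ge\kappa_p(2^p-1).
\]
Equality forces $V=ax+b$ and $r=\frac12$. Then $0=\lambda(J_2,V)-\lambda(J_1,V)=a/2$. Conversely, constant potentials give equality.
\end{proof}

\subsection{Collapse to a segment}

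The upper bounds come from the cylinders used in \cite{CH}. Let $N\ge2$, let $B$ be the unit ball of $\R^{N-1}$, and put $R_\varepsilon:=(-1,1)\times\varepsilon B$.

\begin{lemma}\label{lem:cyl}
As $\varepsilon\downarrow0$, $\Gamma_p(R_\varepsilon)\to0$ for $1<p<2$, and $\Gamma_2(R_\varepsilon)\to3\pi^2/4$. For $p>2$ we have $\Gamma_p(R_1)\le C_pN^{p-2}$.
\end{lemma}

\begin{proof}
For $p=2$, separate variables. In general, let $\varphi$ be the normalized first eigenfunction of $B$, and fix $h\in C_c^\infty(0,1)$ with $\|h\|_p=1$. Slicing gives $\lambda_{1,p}(R_\varepsilon)\ge\varepsilon^{-p}\|\nabla\varphi\|_p^p$. The functions $h(\pm x)\varphi(y/\varepsilon)$ have disjoint supports, so their common Rayleigh quotient is at least $\lambda_{2,p}(R_\varepsilon)$. Hence
\[
\Gamma_p(R_\varepsilon)\le\int_0^1\!\!\int_B\Bigl[\bigl(\varepsilon^{-2}|h\nabla\varphi|^2+|h'\varphi|^2\bigr)^{p/2}-\varepsilon^{-p}|h\nabla\varphi|^p\Bigr]dy\,dx .
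\]
For $p<2$ the integrand is at most $|h'\varphi|^p$. It tends to $0$ a.e., because $\nabla\varphi\ne0$ off the origin and $h'=0$ a.e.\ on $\{h=0\}$. For $p>2$ and $\varepsilon=1$ it is at most $C_p(|h\nabla\varphi|^{p-2}|h'\varphi|^2+|h'\varphi|^p)$. By H\"older's inequality the integral is at most $C_p(1+\|\nabla\varphi\|_p^{p-2})$. The test function $1-|y|$ gives $\|\nabla\varphi\|_p\le C_pN$.
\end{proof}

\section{The Optimal Diameter-normalized Gap}

Theorem \ref{thm:opt} follows from \eqref{eq:gap} and two elementary bounds on $k=\lambda_{1,p}(\Omega)^{1/p}$. On an interval, $|\varphi|\le\frac12\int|\varphi'|$ for $\varphi\in W_0^{1,p}$. Applying this along parallel lines gives
\begin{equation}\label{eq:width}
k\ge2/\operatorname{width}(\Omega)\ge2/D .
\end{equation}
Also, integration by parts and H\"older's inequality give, for $x_0\in\Omega$,
\begin{equation}\label{eq:bv}
\frac ND=-\frac1D\int(x-x_0)\cdot\nabla(u^p)\,dx\le\int|\nabla(u^p)|\,dx\le pk .
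\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:opt}}]
(i) Combine Theorem \ref{thm:1d}, \eqref{eq:AC} and Lemma \ref{lem:cyl}.

(ii) The lower bound follows from \eqref{eq:gap} and \eqref{eq:bv}, and the upper bound from Lemma \ref{lem:cyl}. Take a minimizing sequence of diameter $1$. By \eqref{eq:gap} its first eigenvalues are bounded, so by \eqref{eq:width} its widths are bounded below. By Blaschke's theorem, suitable translates $\Omega_j$ of a subsequence converge to some $\Omega\in\mathcal C_N$ of diameter $1$ containing $0$. Then $(1-\delta_j)\Omega\subset\Omega_j\subset(1+\delta_j)\Omega$ with $\delta_j\to0$. Monotonicity and scaling show that both eigenvalues converge, so $\Omega$ is a minimizer.

(iii) For $N=1$, use (i). For $U\in\mathcal C_N$ with $N\ge2$, one has $\lambda_{2,p}(U)^{1/p}\to1/\varrho(U)$, where $\varrho(U)$ is the largest common radius of two disjoint balls in $U$ \cite[Theorem 4.1]{JL}. Clearly $\varrho(U)\le\diam(U)/4$, with equality for a ball. Since $\Gamma_p\le\lambda_{2,p}$, the upper limit is at most $4$.

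Let $\Omega_j$ be minimizers of diameter $1$ with $p_j\to\infty$ and $\Gamma_{p_j}(\Omega_j)^{1/p_j}\to\gamma$. By \eqref{eq:gap}, $\limsup\lambda_{1,p_j}(\Omega_j)^{1/p_j}\le\gamma$. Since $\lambda_{2,p}=\lambda_{1,p}+\Gamma_p$, the same holds for $\lambda_{2,p_j}$. By Blaschke's theorem, translates of a subsequence lie in a fixed $U\in\mathcal C_N$ of diameter at most $1+\varepsilon$. Thus $\gamma\ge4/(1+\varepsilon)$ for every $\varepsilon>0$.
\end{proof}

\section{Degeneration of Minimizing Domains and Ground-state Measures}

Throughout this section $2<p_j\le3$, $p_j\to2$, and $\Omega_j\in\mathcal C_N$ has diameter $1$. An index $j$ marks the objects of Section 1.3 for $(p_j,\Omega_j)$. Note that $k_j\ge2$ by \eqref{eq:width}. Minimality is used only in the final proof.

\subsection{Compactness of the degenerate weighted forms}

After rigid motions, $\mu_j$ has barycenter $0$ and a diagonal covariance matrix with entries $\sigma_{j,i}^2\le1$. Pass to a subsequence along which the rotations used converge and $\sigma_{j,i}\to\sigma_i$. Order the coordinates so that $\sigma_i>0$ exactly for $i\le d$, and write points as $(x,y)\in\R^d\times\R^{N-d}$. Let $T_j$ be the linear map that divides the $i$th coordinate by $\sigma_{j,i}$ for each $i>d$.

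Let $\rho_j$ be the density of the image of $\mu_j$ under $T_j$. These densities are log-concave and centered, and their covariances have a positive definite limit. They are therefore tight and uniformly bounded \cite[Theorem 5.14]{LV}. Along a subsequence they converge a.e.\ and in $L^1$ to a log-concave density $\rho$ \cite[Proposition 2]{CS}. The convergence is locally uniform on $\mathcal O:=\operatorname{int}\{\rho>0\}$ \cite[Theorem 10.8]{Ro}.

It follows that $\mu_j\rightharpoonup\mu$, where $\mu$ is the $x$-marginal of $\rho$, placed on $\{y=0\}$. If $d\ge1$, Pr\'ekopa's theorem gives
\[
d\mu=e^{-2v}\,dx\quad\text{on }A,\qquad v\text{ convex},
\]
where $A\in\mathcal C_d$ is the projection of $\mathcal O$. We have $0\in A$ and $\diam A\le1$.

\begin{lemma}\label{lem:compact}
Let $f_j$ be Lipschitz on $\Omega_j$, with $\int f_j^2\,d\mu_j=1$ and $Q_j(f_j)\to Q_\infty<\infty$. There is $F\in H^1_{\rm loc}(A)$, a constant if $d=0$, such that, along a subsequence,
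\[
\int F^2\,d\mu=1,\qquad\int F\,d\mu=\lim\int f_j\,d\mu_j,\qquad\int|\nabla F|^2\,d\mu\le Q_\infty .
\]
If every $f_j$ vanishes for $x\notin U$, then $F=0$ a.e.\ outside $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:hardy} with $h=1$, $\int Z_j^{-1/2}\,d\mu_j\le5$. Hence $\int Z_j^{-s}\,d\mu_j\le5^{2s}$ for $0<s\le\frac12$. Fix $q\in(1,2)$ and take $s=(p_j-2)q/(2-q)$, which tends to $0$. H\"older's inequality gives
\[
\limsup_j\int|\nabla f_j|^q\,d\mu_j\le Q_\infty^{q/2}.
\]
Put $g_j:=f_j\circ T_j^{-1}$. Then $|\nabla g_j|\le|\nabla f_j|\circ T_j^{-1}$, and the $y$-derivatives carry the additional factors $\sigma_{j,i}\to0$. So $g_j$ is bounded in $W^{1,q}_{\rm loc}(\mathcal O)$ for every $q<2$, and $\nabla_yg_j\to0$ in $L^q_{\rm loc}$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(\mathcal O)$ to a function $F$. Since $\mathcal O$ is convex, $F$ depends only on $x$. Weak lower semicontinuity gives $\int|\nabla F|^q\,d\mu\le Q_\infty^{q/2}$, and we let $q\uparrow2$.

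It remains to show that no mass is lost. Put $Y_j:=\int|f_j||\nabla f_j|\,d\mu_j$. The Cauchy--Schwarz inequality and \eqref{eq:hardy}, with $s=p_j-2$ and $h=f_j^2$, give $Y_j^2\le6Q_j(f_j)(1+Y_j)$. So $Y_j$ is bounded. For $L>1$ we have $\mu_j\{f_j^2>L\}\le1/L$. Applying \eqref{eq:tail} to $(f_j^2-L)_+$, we get for compact $\mathcal O'\subset\mathcal O$
\[
\int_{\R^N\setminus\mathcal O'}g_j^2\rho_j\le L\int_{\R^N\setminus\mathcal O'}\rho_j+\frac{2Y_j}{\log L}.
\]
The upper limit of the right side is arbitrarily small if first $L$ and then $\mathcal O'$ are large. Hence the integrals of $g_j\rho_j$ and $g_j^2\rho_j$ converge to those of $F\rho$ and $F^2\rho$.
\end{proof}

\subsection{Localized eigenvalues and the limiting convex potential}

Assume that $d\ge1$. For $U\in\mathcal C_d$ meeting $A$, set
\[
e(U):=\inf\Bigl\{\int|\nabla\psi|^2\,d\mu:\ \psi\in C_c^\infty(U),\ \int\psi^2\,d\mu=1\Bigr\}.
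\]

\begin{lemma}\label{lem:BM}
If $U_0,U_1\in\mathcal C_d$ meet $A$, $0<t<1$, and $U_t:=(1-t)U_0+tU_1\Subset A$, then $e(U_t)\le(1-t)e(U_0)+te(U_1)$.
\end{lemma}

\begin{proof}
Let $\Omega_j(U):=\{(x,y)\in\Omega_j:x\in U\}$, which is nonempty for large $j$, and let
\[
e_j(U):=k_j^{2-p_j}\bigl(\lambda_{1,p_j}(\Omega_j(U))-\lambda_{1,p_j}(\Omega_j)\bigr).
\]
Since $(1-t)\Omega_j(U_0)+t\Omega_j(U_1)\subset\Omega_j(U_t)$, (B) gives the asserted inequality for $e_j$. We show that $\limsup e_j(U)\le e(U)$ always, and that $e(U)\le\liminf e_j(U)$ when $U\Subset A$.

Let $\psi\in C_c^\infty(U)$, and let $c\ge1$ bound $|\psi|$ and $|\nabla\psi|$. Take $z=\psi(x)$ in \eqref{eq:rem}. The weight on the right is at most $c^{p_j-2}(1+(p_j-2)Z_j)$, and $\int Z_j\,d\mu_j\le1$. Hence $\limsup\mathcal D_j(u_j\psi)\le\int|\nabla\psi|^2\,d\mu$. Since $\int|\psi|^{p_j}\,d\mu_j\to\int\psi^2\,d\mu$, the first claim follows.

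For the second, pass to a subsequence realizing the lower limit. Choose $u_jz_j\in C_c^\infty(\Omega_j(U))$ of norm $1$ in $L^{p_j}$ with $\mathcal D_j(u_jz_j)\le e_j(U)+1/j$. By \eqref{eq:rem}, Lemma \ref{lem:compact} applies to a subsequence of $f_j:=|z_j|^{p_j/2}\sgn z_j$. The limit $F$ vanishes outside the convex set $U\Subset A$, so it belongs to $H_0^1(U)$. Thus $e(U)\le\int|\nabla F|^2\,d\mu\le\liminf e_j(U)$.
\end{proof}

\begin{proposition}\label{prop:mod}
The function $v$ belongs to $C^2(A)$ and satisfies \eqref{eq:mod}.
\end{proposition}

\begin{proof}
Consider the signed measure $W:=|\nabla v|^2-\Delta v$. Since $v$ is convex, its singular part is nonpositive. Let $W_0$ be the density of its absolutely continuous part. For Lipschitz $\zeta$ with compact support in $A$, integration by parts gives
\begin{equation}\label{eq:gst}
\int|\nabla(\zeta e^v)|^2\,d\mu=\int|\nabla\zeta|^2\,dx+\int\zeta^2\,dW .
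\end{equation}

\smallskip
\noindent\textbf{Step 1: $W$ is a convex function.}
By Lemma \ref{lem:BM}, the function $V_\varepsilon(x):=e(B_\varepsilon(x))-\lambda_{1,2}(B_\varepsilon)$ is convex on $\{x:B_\varepsilon(x)\Subset A\}$. By Alexandrov's theorem, at almost every $x$ the function $v$ has a second-order Taylor polynomial whose Hessian is the density of $D^2v$. Replacing $v$ by this polynomial on $B_\varepsilon(x)$ changes the weight by a factor $1+o(\varepsilon^2)$. It therefore changes $e(B_\varepsilon(x))=O(\varepsilon^{-2})$ by $o(1)$. For the polynomial, \eqref{eq:gst} shows that the eigenvalue is $\lambda_{1,2}(B_\varepsilon)+W_0(x)+O(\varepsilon)$. So $V_\varepsilon\to W_0$ a.e. By \cite[Theorem 10.8]{Ro}, $V_\varepsilon$ converges locally uniformly to a convex function $V$, and $V=W_0$ a.e.

Let $\zeta_\varepsilon$ be the normalized Dirichlet ground state of $-\Delta$ on $B_\varepsilon$. Using its translates in \eqref{eq:gst} gives $V_\varepsilon\le\zeta_\varepsilon^2*W$. In the limit $V\,dx\le W$, so the singular part of $W$ vanishes. Thus $\Delta v=|\nabla v|^2-V$, and elliptic regularity gives $v\in C^2(A)$.

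\smallskip
\noindent\textbf{Step 2: approximation by Dirichlet ground states.}
For $\frac12<\theta<1<\tau$, the set $\theta A$ is a Minkowski combination of $\tau A$ and $\frac12A$. Also $e(\tau A)=0$, because $\overline A\subset\tau A$. Applying Lemma \ref{lem:BM} and letting $\tau\downarrow1$, we get $e(\theta A)\le2(1-\theta)\,e(\frac12A)$.

Let $F_\theta\ge0$ be the minimizer for $e(\theta A)$ in $H_0^1(\theta A)$. The Poincar\'e inequality for the log-concave measure $\mu$ \cite{Bo} gives $F_\theta\to1$ in $L^2(\mu)$ as $\theta\uparrow1$. By \eqref{eq:gst}, $e^{-v_\theta}:=F_\theta e^{-v}$ is the Dirichlet ground state of $-\Delta+V$ on $\theta A$. By (C), $v_\theta$ satisfies \eqref{eq:mod}, and in particular it is convex. Along a sequence, $v_\theta\to v$ a.e., and hence $\nabla v_\theta\to\nabla v$ pointwise \cite[Theorems 10.8 and 25.7]{Ro}. So $v$ satisfies \eqref{eq:mod}.
\end{proof}

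\subsection{The sharp limit measure}

The next lemma is due to Amato, Bucur and Fragal\`a \cite[Section 2]{ABF}. Like them, we use the substitution of Payne and Weinberger \cite{PW} and work with components of level sets. A completed square takes the place of their stratified rearrangement.

\begin{lemma}\label{lem:needle}
Let $I=(a,b)$ with $|I|\le1$, let $v\in C^2(I)$ satisfy \eqref{eq:mod}, and put $w:=e^{-2v}$. If $F\in H^1_{\rm loc}(I)\cap L^2(w\,dt)$ and $\int Fw=0$, then
\[
\int F'^2w\ge3\pi^2\int F^2w .
\]
If equality holds and $F\not\equiv0$, then $|I|=1$ and $w=c\cos^2(\pi(t-m))$, where $m$ is the midpoint of $I$.
\end{lemma}

\begin{proof}
Put $G(t):=\int_a^tFw$ and $g:=|G|e^v$. Near $a$, the log-concave function $w$ is nondecreasing or has a finite positive limit, so $\int_a^tw\le Cw(t)$. Thus $g(t)^2\le C\int_a^tF^2w\to0$ as $t\to a$, and likewise at $b$. Integrate by parts on $\{|G|>\varepsilon\}$ and on $\{g>\varepsilon\}$, respectively, and let $\varepsilon\downarrow0$. With $P:=v''+v'^2\ge0$, this gives
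\begin{gather*}
\int F^2w\le\int|F'G|\le\Bigl(\int F'^2w\Bigr)^{1/2}\Bigl(\int g^2\Bigr)^{1/2},\\
\int F^2w=\int(g'-v'g)^2=\int(g'^2+Pg^2).
\end{gather*}
It is therefore enough to prove
\begin{equation}\label{eq:dual}
\int(g'^2+Pg^2)\ge3\pi^2\int g^2
\end{equation}
and to examine equality there.

For a function $X$ of intervals, write $\langle X\rangle:=\int_0^\infty\sum_JX(J)\,d\tau$, where $J$ runs over the components of $\{g^2>\tau\}$. Then $\int\chi g^2=\langle\int_J\chi\rangle$ for $\chi\ge0$. Put
\[
\Theta(\ell):=\int_0^\ell\eta^2=4\eta(\ell)-4\pi^2\ell .
\]
If $J$ has midpoint $m$, then \eqref{eq:mod} gives $v'(m+s)^2+v'(m-s)^2\ge\frac12\eta(2s)^2$ and $\int_Jv''\ge\eta(|J|)$. Hence
\begin{equation}\label{eq:pot}
\int_JP\ge\eta(|J|)+\tfrac14\Theta(|J|),
\end{equation}
with equality only if $v'(t)=\pi\tan(\pi(t-m))$ on $J$. In particular, $\langle\eta(|J|)\rangle$ and $\langle\Theta(|J|)\rangle$ are finite.

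If $g(t)>0$ and $g'(t)\ne0$, let $L(t)$ be the length of the component of $\{g>g(t)\}$ that has $t$ as an endpoint. Otherwise let $L(t)=0$. Given a component $J$ and $0<s<|J|$, choose a closed interval of length $s$ in $J$ on which the minimum of $g$ is largest. On that interval $L\le s$, since otherwise a better interval would exist. So $|\{t\in J:L(t)>s\}|\le|J|-s$, and therefore $\int_J\eta(L)^2\le\Theta(|J|)$. Now integrate
\begin{equation}\label{eq:square}
g'^2\ge\eta(L)\,|(g^2)'|-\eta(L)^2g^2 .
\end{equation}
By Sard's theorem and the area formula, the first term on the right has integral $\langle2\eta(|J|)\rangle$. Together with \eqref{eq:pot}, this yields
\[
\int(g'^2+Pg^2)\ge\bigl\langle3\eta(|J|)-\tfrac34\Theta(|J|)\bigr\rangle=3\pi^2\langle|J|\rangle=3\pi^2\int g^2 .
\]

Suppose that equality holds in \eqref{eq:dual} and $g\not\equiv0$. Then \eqref{eq:pot} is an equality for almost every $\tau$ and every $J$. All these intervals are centered at the unique zero $m$ of $v'$. Hence $I':=\{g>0\}$ is an interval centered at $m$, and $w=c\cos^2(\pi(t-m))$ on it. Equality in \eqref{eq:square} gives $|g'|=\eta(L)g$ a.e. If $|I'|<1$, then $\eta(L)$ is bounded, and Gronwall's inequality contradicts the vanishing of $g$ at the ends of $I'$. So $|I'|=1$ and $I'=I$.
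\end{proof}

\begin{proposition}\label{prop:rigid}
Let $A\in\mathcal C_d$ have diameter at most $1$. Let $d\mu=e^{-2v}dx$ be a probability measure on $A$, where $v\in C^2(A)$ satisfies \eqref{eq:mod}. If $F\in H^1_{\rm loc}(A)$, $\int F\,d\mu=0$ and $\int F^2\,d\mu=1$, then $\int|\nabla F|^2\,d\mu\ge3\pi^2$. Equality implies that $d=1$, $|A|=1$ and $d\mu=2\cos^2(\pi(t-m))\,dt$, with $m$ the midpoint of $A$.
\end{proposition}

\begin{proof}
For $d=1$ this is Lemma \ref{lem:needle}, so let $d\ge2$. We may assume that $F\in C^1(A)$. Indeed, the inequality extends from such functions by the Meyers--Serrin approximation, and an extremal then solves $\operatorname{div}(e^{-2v}\nabla F)=-3\pi^2e^{-2v}F$ and is $C^1$.

Apply (D) to $Fe^{-2v}$. On almost every needle, $v-\frac12\log h$ satisfies \eqref{eq:mod}, so Lemma \ref{lem:needle} applies to the weight $he^{-2v}$. Integration over the needles proves the inequality.

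Suppose that equality holds. After discarding a null family, every needle on which $F\not\equiv0$ has length $1$, and on it
\begin{equation}\label{eq:sine}
he^{-2v}=c\sin^2(\pi t),
\end{equation}
where $t$ is the distance from either endpoint. The union $E$ of these needles has positive volume. Let $E_0$ and $E_1$ be the sets of their initial and final endpoints.

The function $\phi$ extends to $\overline A$ with oscillation at most $1$, and it increases by $1$ along each of these needles. So it is minimal on $E_0$ and maximal on $E_1$. For \emph{all} $a\in E_0$ and $b\in E_1$ we get
\[
1=\phi(b)-\phi(a)\le|a-b|\le1 .
\]
Expanding the squares gives $(a-a')\cdot(b-b')=0$ for $a,a'\in E_0$ and $b,b'\in E_1$. Thus the dimensions $d_0,d_1$ of the affine hulls of $E_0,E_1$ satisfy $d_0+d_1\le d$.

Suppose that $d_0,d_1\ge1$. Each $E_i$ lies on the unit sphere about a point of the other set, and hence on a sphere of dimension $d_i-1$. The segments joining these two spheres fill a set of dimension at most $d_0+d_1-1<d$. This is impossible, because $E$ has positive volume.

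So all the needles in $E$ have a common endpoint. Let $t$ be the distance from it. By polar coordinates and uniqueness of disintegration, $h$ is a multiple of $t^{d-1}$ on almost every such needle. Then \eqref{eq:sine} gives $v'(t)=-\pi\cot(\pi t)+(d-1)/(2t)$ along the needle. Hence
\[
v'(\tfrac34)-v'(\tfrac14)=2\pi-\tfrac43(d-1)<2\pi=\eta(\tfrac12),
\]
which contradicts \eqref{eq:mod}.
\end{proof}

\begin{remark}
A common endpoint also appears in the rigidity proof of \cite{ABF}, where a planar section is shown to be a circular sector. By (C), Proposition \ref{prop:rigid} applies to the quotient of the first two eigenfunctions of $-\Delta+V$ for any convex Lipschitz $V$. So equality in \eqref{eq:AC} forces $N=1$ and $V$ constant, as conjectured in \cite{NS}. The equality analysis in \cite[Section 4.5]{CH} also leads to this conclusion.
\end{remark}

\subsection{Exact minimizers and the equality case}

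\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}}]
Given $\delta>0$, choose a box $R\in\mathcal C_N$ of diameter $1$ with $\Gamma_2(R)<3\pi^2+\delta$. Testing with the span of its first two Laplace eigenfunctions gives $\limsup_{p\downarrow2}\lambda_{2,p}(R)\le\lambda_{2,2}(R)$. Testing $\lambda_{1,2}(R)$ with $u^{p/2}$ gives $\lambda_{1,2}(R)\le\frac{p^2}4\lambda_{1,p}(R)^{2/p}$. Hence $\limsup_{p\downarrow2}\mathcal G_{p,N}\le3\pi^2$.

Let $p_j\downarrow2$, and let $\Omega_j$ be minimizers of diameter $1$. Pass to a subsequence as in Section 4.1 along which $\mathcal G_{p_j,N}\to\gamma\le3\pi^2$. By \eqref{eq:gap} and $k_j\ge1$, there are $f_j$ with
\[
\int f_j\,d\mu_j=0,\qquad\int f_j^2\,d\mu_j=1,\qquad\limsup Q_j(f_j)\le\gamma .
\]
Lemma \ref{lem:compact} provides $F$ with $\int F\,d\mu=0$ and $\int F^2\,d\mu=1$. In particular $F$ is not constant, so $d\ge1$. By Propositions \ref{prop:mod} and \ref{prop:rigid},
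\[
3\pi^2\le\int|\nabla F|^2\,d\mu\le\gamma\le3\pi^2 .
\]
Thus $\gamma=3\pi^2$, and the equality case of Proposition \ref{prop:rigid} gives (ii).

Let $N\ge2$. If $k_j$ were bounded along a subsequence, the densities $u_j^{p_j}$ would be bounded in $W^{1,1}(\R^N)$ by \eqref{eq:bv}. They would then be precompact in $L^1$, and $\mu$ would be absolutely continuous, contrary to (ii). So $k_j\to\infty$, and by domain monotonicity the inradii tend to $0$. The argument applies to every subsequence, so these two limits and $\mathcal G_{p_j,N}\to3\pi^2$ hold along the whole sequence.

Finally, Blaschke's theorem gives a convex limit $K\supset\supp\mu$ of diameter $1$. Its interior is empty because the inradii tend to $0$. If $N=2$, then $K$ is a unit segment containing the unit segment $\supp\mu$, and the two coincide.
\end{proof}

\section{Ground-state Stability and Degenerate Weighted Poincar\'e Estimates}

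It remains to prove Proposition \ref{prop:tools}. The identity in Step 1 is the one used in \cite{YZ1,CH}, and its lower bound and the passage to the gap are from \cite{CH}. Step 2 extends the test field of \cite[Proposition 4.4]{CH} to all $p>2$ and $s<p-1$, with a truncation that makes boundary regularity unnecessary. Step 3 is Bobkov's argument \cite{Bo}.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:tools}}]
\textbf{Step 1: proof of \eqref{eq:rem}.}
Put $\mathcal R(a,b):=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b$. Convexity of $t\mapsto t^{p/2}$ and Taylor's formula give, respectively, the two bounds
\[
\frac p2|a|^{p-2}|b|^2\le\mathcal R(a,b)\le\frac{p(p-1)}2(|a|+|b|)^{p-2}|b|^2 .
\]
Testing the eigenvalue equation with $u|z|^p$ yields
\[
k^{p-2}\mathcal D(uz)=\int\mathcal R(z\nabla\log u,\nabla z)\,d\mu .
\]
Since $|\nabla f|^2=\frac{p^2}4|z|^{p-2}|\nabla z|^2$, this proves \eqref{eq:rem}.

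\smallskip
\noindent\textbf{Step 2: proof of \eqref{eq:hardy}.}
By scaling, assume that $k=1$. The function $v:=-\log u$ is convex by (A), and $Z=|\nabla v|$. The set $\{Z\le1\}$ is compact in $\Omega$, because $v(x)\le v(x_0)+DZ(x)$ for fixed $x_0\in\Omega$ and $v\to\infty$ at $\partial\Omega$. On $\{Z>0\}$, put $H:=D^2v[\nabla v,\nabla v]/Z^2$. There $\nabla Z\cdot\nabla v=ZH$ and $H\le\Delta v$, so the equation gives
\begin{equation}\label{eq:H}
(p-1)Z^{p-2}H\le Z^{p-2}\bigl(\Delta v+(p-2)H\bigr)=1+(p-1)Z^p .
\end{equation}
For $0<\delta<1$, let $\omega:=\max\{Z,\delta\}^{-s}$. The function $\chi:=(\omega-1)_+h$ is Lipschitz with compact support. Testing the equation with $u\chi$ gives
\[
\int(1-Z^p)\chi\,d\mu=-\int Z^{p-2}\nabla v\cdot\nabla\chi\,d\mu .
\]
Both integrands vanish a.e.\ outside $\{Z<1\}$. On that set, \eqref{eq:H} and $s<p-1$ give
\begin{gather*}
(1-Z^p)(\omega-1)\ge\omega-2,\qquad Z^{p-1}(\omega-1)\le1,\\
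-Z^{p-2}\nabla v\cdot\nabla\omega\le\frac{s\,\omega}{p-1}+s .
\end{gather*}
Consequently,
\[
\Bigl(1-\frac s{p-1}\Bigr)\int_{\{Z<1\}}\omega h\,d\mu\le(2+s)\int_{\{Z<1\}}h\,d\mu+\int|\nabla h|\,d\mu .
\]
Let $\delta\downarrow0$, and use $Z^{-s}\le1$ on $\{Z\ge1\}$. This proves \eqref{eq:hardy}, and it also shows that $Z>0$ a.e.

\smallskip
\noindent\textbf{Step 3: proof of \eqref{eq:tail}.}
For open $E\subset\Omega$, the set $(1-\varepsilon)E+\varepsilon\Omega$ lies within distance $\varepsilon D$ of $E$. By log-concavity its measure is at least $\mu(E)^{1-\varepsilon}$. So the outer Minkowski content of $E$ with respect to $\mu$ is at least $D^{-1}\mu(E)\log(1/\mu(E))$. Apply this to the sets $\{h>\tau\}$, $\tau>0$, and use the coarea inequality.

\smallskip
\noindent\textbf{Step 4: proof of \eqref{eq:gap}.}
Let $f$ be Lipschitz with median $0$, and put $M:=\int f^2\,d\mu$ and $Y:=\int|f||\nabla f|\,d\mu$. Applying \eqref{eq:tail} to $f_\pm^2$ with $t=\frac12$ gives $M\le3DY$. By the Cauchy--Schwarz inequality, \eqref{eq:hardy} with $s=p-2$, and $2/k\le D$,
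\[
Y^2\le Q(f)\int Z^{2-p}f^2\,d\mu\le p(p-1)Q(f)\Bigl(M+\frac{2Y}k\Bigr)\le4p(p-1)D\,Q(f)\,Y .
\]
Thus $\operatorname{Var}_\mu(f)\le M\le12p(p-1)D^2Q(f)$, which is the second inequality in \eqref{eq:gap}.

For the first, put $m(\varphi):=\int_\Omega u^{p/2}|\varphi|^{p/2}\sgn\varphi\,dx$. For $\varphi\in C_c^\infty(\Omega)$, \eqref{eq:rem} with $z=\varphi/u$ gives
\[
\mathcal D(\varphi)\ge\frac2p\,\mathfrak q(\Omega)\bigl(\|\varphi\|_p^p-m(\varphi)^2\bigr).
\]
By continuity this holds on $W_0^{1,p}(\Omega)$. The functional $m$ is odd and continuous, so it has a zero on every symmetric set of genus at least two. The definition of $\lambda_{2,p}$ now gives the first inequality.
\end{proof}

\end{document}
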